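\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\calQ{\mathcal Q}
\def\tr{\operatorname{tr}}
\def\CL{\circlearrowleft}
\def\CR{\circlearrowright}

\begin{document}

\title[Constructing isospectral symmetric potentials]{Constructing isospectral
symmetric potentials on a rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every rectangle with commensurable unequal sides, we construct distinct
real-analytic potentials that are symmetric about both midlines and have the
same Dirichlet spectrum. Thus Borg's uniqueness theorem fails in dimension
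two. The potentials can be arbitrarily small, and they are isospectral for all
sixteen ways of putting Dirichlet or Neumann conditions on the sides. The proof
applies Sunada's method to the wallpaper group $p4g$. It also gives isospectral
densities on a rectangle, isospectral rectangles with round holes, and
isospectral analytic perturbations of a box in $\BR^3$. We end by showing that
no other wallpaper group supports the construction.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

In 1946 Borg \cite{Borg} proved that a potential on an interval is determined
by two spectra, and by the Dirichlet spectrum alone when it is symmetric about
the midpoint. The one-dimensional theory that grew out of this is described in
\cite{PT}. In higher dimensions a potential is determined by the eigenvalues
together with boundary data of the eigenfunctions \cite{NSU}, but much less is
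known about eigenvalues alone. The first case to consider is the following:
{\em does the Dirichlet spectrum determine a potential on a rectangle that is
symmetric about both midlines?} We show that in general it does not (Theorem
\ref{main_restate} gives a fuller version).

\begin{theorem}
\label{main}
Let $R$ be a rectangle whose ratio of sides is rational and different from $1$.
There is an infinite-dimensional vector space of real trigonometric polynomials
$q$, symmetric about both midlines of $R$, such that
$$
-\Delta+q \qquad\text{and}\qquad -\Delta-q
$$
have the same Dirichlet spectrum, counting multiplicities. They also have the
same spectrum for every other assignment of Dirichlet or Neumann conditions to
the four sides.
\end{theorem}

The simplest instance is
\begin{equation}
\label{eq.example}
R=[0,\pi]\times[0,2\pi],\qquad q(x,y)=\cos 2x\cos 6y-\cos 6x\cos 2y .
\end{equation}
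Every isometry of $R$ fixes $q$, so $q$ and $-q$ are not congruent. Since $q$
can be multiplied by any constant, uniqueness fails in every neighbourhood of
the zero potential. The last sentence of the theorem rules out the analogue of
the two-spectra theorem as well.

The two-dimensional inverse eigenvalue problem was studied by Barcilon
\cite{Bar}. Knobel and McLaughlin \cite{KM} gave a method for reconstructing a
symmetric potential on a rectangle from its Dirichlet eigenvalues, extending
Hald's algorithm on an interval \cite{Hald}. Eskin and Ralston \cite{ER}, using
ideas from the periodic problem \cite{ERT}, found spectral invariants and proved
rigidity results for a class of symmetric potentials, under an irrationality
assumption on the sides. In the other direction, it is well known that the drums
of Gordon, Webb and Wolpert \cite{GWW} carry isospectral potentials and
densities \cite{Amore}, but these live on two different non-convex domains. We
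know of no earlier counterexample for symmetric potentials on a rectangle.

Our proof uses Sunada's method \cite{Su}, with mirrors as boundaries as in
\cite{GWW} and sign characters as boundary conditions as in \cite{BPB}. The
difficulty is that the two quotients must be {\em the same} rectangle. We
arrange this with a translation that is not a symmetry of the potential, but
that acts on each single element of the reflection group as some symmetry does.
This is modelled on the almost inner automorphisms of Gordon and Wilson
\cite{GW}. What is new here is that such a translation exists for a plane
crystallographic group (Proposition \ref{key}). Hidden symmetries of an unfolded
torus have also been used recently, for a different purpose, to find cospectral
points in a single drum \cite{DMS,FKX}.

The same argument bears on Kac's original question \cite{Kac}, with no potential
present.

\begin{theorem}
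\label{main_drums}
Let $R$ be as in Theorem \ref{main}. Each of the following pairs consists of two
non-congruent domains with the same Dirichlet spectrum and the same Neumann
spectrum.
\begin{enumerate}
\item Two plane domains, symmetric about both midlines of $R$, each obtained
from $R$ by removing finitely many disjoint round discs. The discs can be
arbitrarily small.
\item The two domains
$\{(x,y,z): (x,y)\in \operatorname{int}R,\ 0<z<c\pm\delta q(x,y)\}$ in $\BR^3$,
where $q\ne0$ is one of the trigonometric polynomials of Theorem \ref{main},
$c>0$, and $\delta>0$ is small.
\end{enumerate}
\end{theorem}

Convex isospectral domains exist in dimensions four and higher \cite{Ur,GWebb},
and we know of none in dimensions two and three. The domains above are not
convex, but they are arbitrarily small perturbations of convex ones. They should
be compared with the theorems of Zelditch \cite{Z} and Hezari and Zelditch
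\cite{HZ}, in which the same mirror symmetries are used to determine generic
analytic domains from their spectra.

\section{What should uniqueness mean on a rectangle?}
\label{sec.defs}

We first fix the spectral data, and set aside the trivial sources of
non-uniqueness.

\subsection{The sixteen spectra}

Let $R$ be a closed rectangle. A {\em boundary type} $\epsilon$ gives each side
of $R$ a sign: $-1$ for Dirichlet and $+1$ for Neumann. A {\em potential} $q$ is
a bounded measurable real function, and a {\em density} $\rho$ is a bounded
measurable function with positive infimum. The eigenvalue problem
$$
-\Delta u+qu=\lambda\rho u
$$
of type $\epsilon$ is defined by the form $\int_R(|\nabla u|^2+q|u|^2)$ in
$L^2(R,\rho\,dx\,dy)$. The domain of the form consists of the $u\in H^1$ whose
trace vanishes on the Dirichlet sides. The spectrum is discrete. When we speak
of a potential alone we take $\rho=1$, and for a density alone we take $q=0$.

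\begin{definition}
Two potentials, or two densities, on $R$ are {\em fully isospectral} if for each
of the sixteen boundary types they have the same eigenvalues with the same
multiplicities.
\end{definition}

\subsection{Symmetric potentials and densities}

Call a function on $R$ {\em symmetric} if it is invariant under the reflections
in both midlines.

\begin{remark}
\label{rem.trivial}
{\rm (1) Some such condition is needed. For $q=f(x)+g(y)$ the variables
separate, and $f$ can be moved through its infinite-dimensional Dirichlet
isospectral set \cite{PT} without changing the Dirichlet spectrum of $q$. By
Borg's theorem this set contains only one symmetric potential.

\noindent (2) If $R$ is not a square, its isometry group is generated by the two
midline reflections. So two symmetric functions, or two symmetric subsets of
$R$, are related by an isometry of $R$ only when they are equal.

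\noindent (3) For densities there is a further trivial operation, namely
pulling back by a conformal map. This gives isospectral densities on a disc
\cite{Go}, but the associated metrics are isometric. The next lemma excludes it
in our setting.}
\end{remark}

\begin{lemma}
\label{conformal}
Let $\rho,\rho'$ be smooth symmetric densities on a rectangle $R$ that is not a
square. If $\rho\,(dx^2+dy^2)$ and $\rho'(dx^2+dy^2)$ are isometric, then
$\rho=\rho'$.
\end{lemma}

\begin{proof}
An isometry $F$ is a conformal or anticonformal homeomorphism of $R$ that takes
corners to corners, and so sides to sides. By repeated Schwarz reflection it
extends to a conformal or anticonformal bijection of the plane, the images of
the corners being removable singularities. Hence $F$ is a similarity preserving
$R$, that is, a Euclidean isometry of $R$. Now use Remark \ref{rem.trivial}(2).
\end{proof}

We can now state the full result.

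\begin{theorem}
\label{main_restate}
Let $R$ be a rectangle whose ratio of sides is rational and different from $1$.
There is a real vector space $\calQ$ of bounded symmetric functions on $R$ with
the following properties.
\begin{itemize}
\item $\calQ$ contains an infinite-dimensional space of trigonometric
polynomials, and an infinite-dimensional space of smooth functions supported in
the interior of $R$.
\item For $q\in\calQ$, the potentials $q$ and $-q$ are fully isospectral. They
are not congruent unless $q=0$.
\item For $q\in\calQ$, the densities $e^{q}$ and $e^{-q}$ are fully isospectral.
If $q$ is smooth and non-zero, the corresponding metrics are not isometric.
\end{itemize}
\end{theorem}

\section{The Sunada construction in the presence of mirrors}
\label{sec.sunada}

Let $\Gamma$ be a wallpaper group, that is, a discrete cocompact group of
isometries of $\BR^2$. A {\em mirror} is the fixed line of a reflection in
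$\Gamma$. Let $R$ be a rectangle whose sides lie on mirrors, and let
$H_R\leq\Gamma$ be generated by the reflections $s_1,\dots,s_4$ in its sides.
This group is a product of two infinite dihedral groups, and $R$ is a
fundamental domain for it. A boundary type $\epsilon$ defines a character
$\chi:H_R\to\{\pm1\}$, with $\chi(s_j)$ the sign of the $j$-th side.

\begin{definition}
An isometry $g$ of $\BR^2$ is {\em almost inner for $R$} if, for every
$h\in H_R$, the element $ghg^{-1}$ belongs to $\Gamma$ and is conjugate to $h$
in $\Gamma$.
\end{definition}

The conjugating element may depend on $h$. If $g$ is almost inner, then the
sides of $gR$ also lie on mirrors, and $H_{gR}=gH_Rg^{-1}$.

To treat all our examples at once we allow holes and extra variables. Let
$m\geq0$, and let isometries of $\BR^2$ act on $\BR^2\times\BR^m$ through the
first factor. By {\em $\Gamma$-invariant data} we mean:
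\begin{itemize}
\item a $\Gamma$-invariant domain $\Omega\subset\BR^2\times\BR^m$ with smooth,
possibly empty, boundary and bounded projection to $\BR^m$;
\item a $\Gamma$-invariant potential $q$ and density $\rho$ on $\Omega$;
\item a choice of the Dirichlet or the Neumann condition on $\partial\Omega$.
\end{itemize}
Put $\Omega_R=\Omega\cap(\operatorname{int}R\times\BR^m)$. Where
$\partial\Omega$ meets a mirror, its outward normal is fixed by the reflection,
so the intersection is orthogonal. Thus $\Omega_R$ has Lipschitz boundary. The
data and a boundary type $\epsilon$ define an eigenvalue problem on $\Omega_R$
as in Section \ref{sec.defs}. Theorem \ref{main_restate} will only need
$\Omega=\BR^2$.

\begin{theorem}
\label{sunada}
Let $g$ be almost inner for $R$. For any $\Gamma$-invariant data and any
boundary type $\epsilon$, the problem of type $\epsilon$ on $\Omega_R$ and the
problem of type $\epsilon\circ g^{-1}$ on $\Omega_{gR}$ have the same
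eigenvalues with the same multiplicities.
\end{theorem}

\begin{proof}
Let $L$ be the lattice of translations in $\Gamma$. Since $\ker\chi$ has finite
index in $\Gamma$, it contains $\Lambda=NL$ for some integer $N\geq1$. The
subgroup $\Lambda$ is normal in $\Gamma$. For $t\in\Lambda$ the element
$gtg^{-1}$ is conjugate to $t$ in $\Gamma$, so
$g\Lambda g^{-1}\subset\Lambda$. These two lattices have the same covolume, and
so they are equal. Set
$$
G=\Gamma/\Lambda,\qquad H=H_R/\Lambda,\qquad H'=H_{gR}/\Lambda .
$$
Conjugation by $g$ induces a bijection $h\mapsto h'$ from $H$ to $H'$, and $h'$
is conjugate to $h$ in the finite group $G$. The character $\chi'$ of the
boundary type $\epsilon\circ g^{-1}$ satisfies $\chi'(h')=\chi(h)$.

Let $X=\Omega/\Lambda$, a relatively compact smooth domain in
$(\BR^2/\Lambda)\times\BR^m$. Consider the form
$\int_X(|\nabla u|^2+q|u|^2)$ in $L^2(X,\rho)$, with domain $H^1_0(X)$ or
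$H^1(X)$ according to the condition chosen on $\partial\Omega$. It has discrete
spectrum and is $G$-invariant. So each eigenspace $E_\lambda$ is a
finite-dimensional representation of $G$.

We claim that the multiplicity of $\lambda$ on $\Omega_R$ is the dimension of
$$
E_\lambda^\chi=\{u\in E_\lambda: u\circ h=\chi(h)u\ \text{ for all } h\in H\}.
$$
The $|H|$ translates of $\Omega_R$ are disjoint and fill $X$ up to a null set.
Hence restriction to $\Omega_R$ is a bijection from the $\chi$-equivariant
functions in $L^2(X,\rho)$ onto $L^2(\Omega_R,\rho)$, and it divides the squared
norm by $|H|$. If an equivariant $u$ lies in the form domain and $\chi(s_j)=-1$,
then $u$ is odd across the $j$-th side, so its trace vanishes there. Conversely,
let $v$ lie in the form domain of type $\epsilon$ on $\Omega_R$, and extend it by
$u(hz)=\chi(h)v(z)$. Along the common face of $h\Omega_R$ and $hs_j\Omega_R$ the
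two traces of $u$ agree, because either $\chi(s_j)=1$ or both traces vanish.
Thus $u\in H^1(X)$, and $u$ satisfies the chosen condition on $\partial X$.
Restriction therefore identifies the two form domains, and it divides the form
by $|H|$ as well. This proves the claim.

The same applies to $gR$. Averaging over $H$ and $H'$, and using that traces are
class functions on $G$, we obtain
$$
\dim E_\lambda^{\chi}
=\frac1{|H|}\sum_{h\in H}\chi(h)\tr(h\,|\,E_\lambda)
=\frac1{|H'|}\sum_{h'\in H'}\chi'(h')\tr(h'\,|\,E_\lambda)
=\dim E_\lambda^{\chi'} .\qedhere
$$
\end{proof}

It remains to find an almost inner isometry that does not come from $\Gamma$.
Let $W$ be the group generated by the reflections in the lines $x\in\BZ$ and
$y\in\BZ$, so that
$$
W=\{(x,y)\mapsto(\pm x+2i,\ \pm y+2k): i,k\in\BZ\}.
$$
Define
$$
r(x,y)=(1-y,x),\qquad \tau(x,y)=(x+1,y).
$$
The map $r$ is the quarter turn about the centre of the unit cell $S=[0,1]^2$.
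Let $\Gamma_0$ be generated by $W$ and $r$. It is cocompact and preserves
$\BZ^2$, so it is a wallpaper group; its crystallographic name is $p4g$. A
$\Gamma_0$-invariant function is obtained by taking any $r$-invariant function
on $S$, such as a pinwheel, and extending it by reflection. The pinwheels in
adjacent cells turn in opposite senses.

\begin{proposition}
\label{key}
For every $w\in W$, the element $\tau w\tau^{-1}$ is conjugate to $w$ in
$\Gamma_0$. Hence $\tau$ is almost inner for every rectangle whose sides lie on
the lines $x\in\BZ$, $y\in\BZ$.
\end{proposition}

\begin{proof}
Composing $(x,y)\mapsto(-x,-y)$ with $r^2(x,y)=(1-x,1-y)$ shows that $\Gamma_0$
contains the translation $t$ by $(1,1)$. There are three cases.

If $w(x,y)=(x+2i,\pm y+2k)$, then $w$ commutes with $\tau$.

If $w(x,y)=(-x+2i,y+2k)$, then $w$ commutes with the vertical translation
$\tau^{-1}t$. Hence $\tau w\tau^{-1}=twt^{-1}$.

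If $w(x,y)=(-x+2i,-y+2k)$, then $w$ is the half turn about $(i,k)$, and
$\tau w\tau^{-1}$ is the half turn about $(i+1,k)$. So it suffices to know that
$\Gamma_0$ is transitive on $\BZ^2$. The translations by $(1,1)$ and $(2,0)$ act
transitively on the points of each parity of $i+k$, and $r(0,0)=(1,0)$ joins the
two classes.
\end{proof}

\section{An example: eight cells}
\label{sec.example}

Before treating the general case, we check the Dirichlet case of
\eqref{eq.example} by hand. This shows how eigenfunctions are transplanted. After
rescaling, $R=[0,2]\times[0,4]$ and
$$
q=\cos\pi x\cos3\pi y-\cos3\pi x\cos\pi y .
$$
This function is $\Gamma_0$-invariant and $q\circ\tau=-q$ (Lemma \ref{space}).
So $q$ and $-q$ are the two checkerboards of Figure \ref{f.cells}.

\begin{figure}[htpb]
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|}\hline
\CR&\CL\\\hline \CL&\CR\\\hline \CR&\CL\\\hline \CL&\CR\\\hline
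\end{array}
\qquad\qquad
\begin{array}{|c|c|}\hline
\CL&\CR\\\hline \CR&\CL\\\hline \CL&\CR\\\hline \CR&\CL\\\hline
\end{array}
$$
\caption{Two isospectral patterns. Each is fixed by every isometry of the
rectangle.}
\label{f.cells}
\end{figure}

The problem for $-q$ on $R$ is the problem for $q$ on $[-1,1]\times[0,4]$. Split
both problems into their even and odd parts about the midlines. Each becomes
four problems for $q$ on the domino $D=[0,1]\times[0,2]$, and we record them by
their sets of Neumann sides:
$$
\begin{array}{rllll}
q:&\emptyset,&\{\text{top}\},&\{\text{right}\},&\{\text{right, top}\},\\
-q:&\emptyset,&\{\text{top}\},&\{\text{left}\},&\{\text{left, top}\}.
\end{array}
$$
The first two columns agree. In the third we can split again about $y=1$. This
gives the problems $\{\text{right}\}$ and $\{\text{right, top}\}$ on the cell
$S$ for $q$, and $\{\text{left}\}$ and $\{\text{left, top}\}$ for $-q$. They are
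matched by $r^2$ and by $r$ respectively.

For the fourth column we use the Dirichlet--Neumann transplantation of
\cite{JLNP,LPP}. Given $u$ in the form domain on $D$, put $u_1(x,y)=u(x,y)$ and
$u_2(x,y)=u(x,2-y)$ for $(x,y)\in S$. The conditions on the horizontal sides of
$S$ are $u_1=0$ on $y=0$ and $u_1=u_2$ on $y=1$. In terms of
$$
v_1=\frac{u_1+u_2}{\sqrt2},\qquad v_2=\frac{u_2-u_1}{\sqrt2},
$$
they become $v_1=v_2$ on $y=0$ and $v_2=0$ on $y=1$. So $v_1(x,y)$ and
$v_2(x,-y)$ fit together to a function on $[0,1]\times[-1,1]$ that vanishes on
the bottom side and is free on the top side. The change of variables is
orthogonal, so it preserves the norm and the form. Finally
$(x,y)\mapsto(1-x,y+1)$ lies in $\Gamma_0$ and carries this domino back to $D$,
exchanging left and right. This matches the fourth column.

\section{Proof of Theorem \ref{main}: all commensurable rectangles}
\label{sec.mainproof}

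\subsection{A space of chiral functions}

Let $\calQ_0$ be the space of bounded measurable $\Gamma_0$-invariant real
functions $q$ on $\BR^2$ with $q\circ\tau=-q$.

\begin{lemma}
\label{space}
For odd integers $0<j<k$, the functions
$$
w_{j,k}=\cos j\pi x\,\cos k\pi y-\cos k\pi x\,\cos j\pi y
$$
are linearly independent elements of $\calQ_0$. The space $\calQ_0$ also
contains an infinite-dimensional space of smooth functions that vanish near all
the lines $x\in\BZ$, $y\in\BZ$.
\end{lemma}

\begin{proof}
The functions $w_{j,k}$ are $W$-invariant, non-zero, and mutually orthogonal on
$S$. For odd $j$ we have $\cos j\pi(1\pm s)=-\cos j\pi s$. This gives
$w_{j,k}\circ\tau=-w_{j,k}$ and
$$
w_{j,k}(1-y,x)=-\cos j\pi y\,\cos k\pi x+\cos k\pi y\,\cos j\pi x=w_{j,k}(x,y).
$$
For the second statement, choose a smooth cutoff $\varphi$ on $S$ that is
supported in the interior, equals $1$ near the centre, and is invariant under
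all the symmetries of $S$. Extend it by $W$. Then $\varphi$ is invariant under
$\Gamma_0$ and $\tau$, so $\varphi w_{j,k}\in\calQ_0$. These functions are
independent because the $w_{j,k}$ are analytic.
\end{proof}

\subsection{Completing the proof}

We prove Theorem \ref{main_restate}, which contains Theorem \ref{main}. A
rescaling multiplies potentials and eigenvalues by a constant. So we may assume
that
$$
R=[0,2a]\times[0,2b],\qquad a\neq b \text{ positive integers}.
$$
Let $\calQ$ be the restriction of $\calQ_0$ to $R$. The midlines $x=a$ and $y=b$
are mirrors of $W$, so the elements of $\calQ$ are symmetric. Lemma \ref{space}
gives the first property.

Let $q\in\calQ_0$. By Proposition \ref{key} and Theorem \ref{sunada}, the
potential $q$ has the same spectrum on $R$ and on $\tau R$, for each boundary
type. Pulling back by $\tau$ turns the problem on $\tau R$ into the problem on
$R$ with potential $q\circ\tau=-q$ and the original boundary type. Thus $q$ and
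$-q$ are fully isospectral. The same argument applies to the density $e^q$,
since $e^q\circ\tau=e^{-q}$. The statements on congruence and isometry follow
from Remark \ref{rem.trivial}(2) and Lemma \ref{conformal}. \qed

\section{More examples}
\label{sec.examples}

Keep $R=[0,2a]\times[0,2b]$ with $a\neq b$. The first two subsections prove
Theorem \ref{main_drums}.

\subsection{Rectangles with round holes}

Fix $0<\beta<\alpha<1/2$. In $S$, mark the four points whose displacements from
the centre are
\begin{equation}
\label{eq.points}
(\alpha,\beta),\quad(-\beta,\alpha),\quad(-\alpha,-\beta),\quad(\beta,-\alpha).
\end{equation}
They form an $r$-orbit, and $r$ normalizes $W$, so their $W$-translates form a
$\Gamma_0$-invariant set. Let $\Omega$ be the complement in $\BR^2$ of closed
discs of one small radius about these points. We take the discs to be disjoint
and to lie in the open cells. By Proposition \ref{key} and Theorem \ref{sunada},
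the domains
$$
\Omega_0=\Omega_R\qquad\text{and}\qquad\Omega_1=\tau^{-1}\Omega_{\tau R}
$$
have the same Dirichlet spectrum and the same Neumann spectrum.

Both are symmetric subsets of $R$, and the closure of each has convex hull $R$.
A congruence between them would preserve $R$, and so by Remark
\ref{rem.trivial}(2) they would be equal. But the holes of $\Omega_1$ in $S$ are
the mirror images, in $x=1/2$, of those of $\Omega_0$. One of them has
displacement $(-\alpha,\beta)$, which is not in the list \eqref{eq.points}. This
proves part (1).

For the $2\times4$ rectangle there are $32$ discs. One can instead remove from
each cell a single small concentric square, tilted by an angle strictly between
$0$ and $\pi/4$ in $S$ and rounded at its corners. This gives examples with $8$
holes.

\subsection{Boxes with an analytic lid}

Let $q\neq0$ be a linear combination of the $w_{j,k}$, and let
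$0<\delta\sup|q|<c$. Apply Theorem \ref{sunada}, with $m=1$, to
$$
\Omega=\{(x,y,z):0<z<c+\delta q(x,y)\}.
$$
Since $q\circ\tau=-q$, the domains $\Omega_R$ and $\tau^{-1}\Omega_{\tau R}$ are
those of part (2). So they have the same Dirichlet spectrum and the same Neumann
spectrum.

Each domain has six faces. The lid is the only one that is not planar, and the
base is the only one that does not meet the lid. A congruence between the domains
must therefore preserve the base $R\times\{0\}$ and the half-space $z>0$. Hence
it has the form $(x,y,z)\mapsto(F(x,y),z)$ for an isometry $F$ of $R$, and
$q\circ F=-q$. As $q$ is symmetric, this forces $q=0$, a contradiction. This
completes the proof of Theorem \ref{main_drums}. \qed

\subsection{Higher dimensions}

Let $B=R_1\times\dots\times R_k\times B'$, where the $R_i$ are rectangles as in
Theorem \ref{main} and $B'$ is a box or a point. Assume that the edge lengths of
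$B$ are all different. Choose a non-zero $q_i$ on $R_i$ as in Theorem
\ref{main}. By separation of variables, the $2^k$ potentials
$\pm q_1\pm\dots\pm q_k$ are isospectral for every choice of Dirichlet or
Neumann conditions on the faces. They are distinct, and each is fixed by every
isometry of $B$. So Borg's theorem fails in every dimension $n\geq2$, with
families of $2^{\lfloor n/2\rfloor}$ symmetric potentials.

\section{Final comments}

\subsection{Only one wallpaper group works}

It is natural to ask whether another group would give examples on other
rectangles. The following proposition shows that we have found every non-trivial
instance of Theorem \ref{sunada}.

\begin{proposition}
\label{only}
Let $\Gamma$ be a wallpaper group, $R$ a rectangle with sides on mirrors, and
$g$ an isometry that is almost inner for $R$. Suppose that no element of
$\Gamma$ carries $R$ onto $gR$. Then, up to a similarity, $\Gamma=\Gamma_0$ and
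$R=[0,2a]\times[0,2b]$ with $a\neq b$ positive integers, and $gR$ is
$\Gamma$-equivalent to $\tau R$.
\end{proposition}

\begin{proof}
Let $L$ be the translation lattice of $\Gamma$ and $P$ its point group. Take
coordinates with $R=[0,A]\times[0,B]$. The stabilizer of the origin contains the
group $P_0$ of the four diagonal sign changes.

For each translation in $H_R$, the linear part of $g$ acts on its vector as some
element of $P$ does. A lattice is not covered by finitely many lines, so the
linear part of $g$ lies in $P$. After multiplying $g$ on the left by an element
of $\Gamma$, we may assume that $g$ is the translation by a vector
$v=(v_1,v_2)$. By hypothesis $v\notin L$.

The glide reflection $(x,y)\mapsto(-x,y+2B)$ lies in $H_R$. An element of
$\Gamma$ conjugating it as $g$ does must fix the glide vector, so its linear
part is $\operatorname{diag}(\pm1,1)$. It also carries the line $x=0$ to the
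line $x=v_1$. Hence $L$ contains a vector with first coordinate $v_1$, and
likewise a vector with second coordinate $v_2$. A $P_0$-invariant lattice is
rectangular or centred, and in the rectangular case we would get $v\in L$. So
$$
L=\BZ(\alpha,\beta)+\BZ(\alpha,-\beta),\qquad v\equiv(\alpha,0)\pmod L
$$
for some $\alpha,\beta>0$.

The half turns about $0$ and about $v$ are conjugate in $\Gamma$, so $v$ lies in
the orbit $\Gamma\cdot0$. This orbit is therefore larger than $L$, and the
stabilizer of $0$ does not map onto $P$. Since $P$ is dihedral of order $4$, $8$
or $12$, the stabilizer is exactly $P_0$, and $|P|$ is $8$ or $12$.

Suppose that $|P|=12$. Then $\Gamma\cdot0$ consists of three cosets of $L$, and
$\Gamma$ contains a rotation $\sigma$ of order $6$, with centre $p$ say. The
product of the half turns about $p$ and $0$ lies in $L$, so $p\in\frac12L$. Also
$p\notin L$, because the stabilizer of $0$ is $P_0$. Thus $\Gamma$ acts on the
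four classes of $\frac12L/L$, and $\sigma$ fixes the class of $p$ and permutes
the other three cyclically. These three make up $\Gamma\cdot0$, so the class of
$p$ is $\Gamma$-invariant. The only non-zero class fixed by $P_0$ is that of
$(\alpha,0)$. Hence $p\equiv v$, contradicting $v\in\Gamma\cdot0$.

So $|P|=8$. A quarter turn preserves $L$, which gives $\alpha=\beta$, and we
rescale so that $\alpha=1$. A quarter turn in $\Gamma$ sends $0$ into $v+L$.
Composing it with a translation, we find $r\in\Gamma$. Hence $\Gamma=\Gamma_0$,
and $gR$ is equivalent to $\tau R$. The mirrors of $\Gamma_0$ parallel to the
axes are the lines $x\in\BZ$ and $y\in\BZ$, so $A$ and $B$ are integers.

If $A$ is odd, the reflection $(x,y)\mapsto(A+1-x,y)$ carries $R$ to $\tau R$.
If $B$ is odd, the element $(x,y)\mapsto(x+1,B-y)$ of $\Gamma_0$ does so. If
$A=B$ is even, then $r$ followed by the translation $(A,0)$ does so. All three
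cases are excluded by hypothesis.
\end{proof}

\subsection{What remains open}

Theorem \ref{main} covers a dense set of shapes of rectangle. It says nothing
about incommensurable sides, which include the setting of \cite{ER}. On the
square our two potentials are still fully isospectral, but they are congruent by
a diagonal reflection. We do not know whether a potential with all the
symmetries of the rectangle is determined by its Dirichlet spectrum in these two
cases. By Proposition \ref{only}, a counterexample there would need a different
construction. We also do not know whether three distinct symmetric potentials on
a rectangle can be isospectral.

\end{document}
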